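\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\XL}{\mathsf{XL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Reconfiguration on hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
On classes closed under subgraphs, nowhere denseness is the limit of tractability for the reconfiguration of distance-$r$ independent sets and distance-$r$ dominating sets with $k$ tokens. We find the corresponding limit on all hereditary classes, for the family of problems in which tokens are first-order definable objects and closeness is defined by an existential positive formula. Call a class \emph{thread-free} if it is monadically stable and no first-order formula arranges arbitrarily large co-matchings into paths. We prove that on a thread-free class, for every packing or covering problem of this family, solutions that can be reconfigured into each other are a bounded number of steps apart, with a bound depending only on the class, the problem and $k$. Their distance can be computed in fixed-parameter time. On every other hereditary class, one fixed independent set problem and one fixed dominating set problem of the family are $\XL$-complete under non-uniform reductions. The thread-free classes include all nowhere dense classes and all classes of bounded shrub-depth, and they form a proper subfamily of the monadically stable classes.
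\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes that never leave the set of solutions. For vertex subset problems we view a solution as $k$ tokens placed on a graph, and in each step one token jumps. For independent sets and dominating sets this rule is equivalent to token addition and removal. Both problems are $\XL$-complete on general graphs when parameterized by $k$~\cite{BGS}. See~\cite{survey} for a survey.

Sparse inputs are well understood. Lokshtanov et al.~\cite{LMPRS} showed that \textsc{Independent Set Reconfiguration} (ISR) and \textsc{Dominating Set Reconfiguration} (DSR) are fixed-parameter tractable on nowhere dense classes. Both results hold on biclique-free classes~\cite{BMP,LMPRS}, and the one for DSR holds on semi-ladder-free classes~\cite{FPST,survey}. Siebertz~\cite{Siebertz} treated the distance-$r$ versions. On a nowhere dense class they have polynomial kernels for every $r$, and on any other subgraph closed class they are $\mathsf{W}[1]$-hard for some $r$. As the main open question he asked how far tractability extends when closure under subgraphs is dropped.

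For first-order model checking the analogous question is settled: the tractable hereditary classes are the monadically dependent ones~\cite{DMT24,DMT26}. This also handles reconfiguration when the length of the sequence is a parameter. It does not help with the parameter $k$ alone, because shortest sequences can be long. In the complement of a path, two non-adjacent tokens have to walk along the entire path. Logical meta-theorems without a bound on the length have been obtained under strong restrictions, such as bounded treedepth or neighborhood diversity~\cite{GIKO}.

A dividing line in the sense of~\cite{Siebertz} concerns a family of problems. A single problem can be easy for incidental reasons, as ISR is on chordal graphs~\cite{KMM}. On dense graphs the family of distance-$r$ problems is too small, since it collapses on graphs of diameter two. We therefore enlarge it. Tokens may be tuples of vertices satisfying any first-order condition, and closeness of tokens may be defined by any existential positive formula. We call the resulting graph on tuples a \emph{positive interpretation} of the colored input graph. Powers and line graphs are examples, as are the conflict graphs of induced matchings and of scattered subgraph packings. The positivity condition cannot be dropped if nowhere dense classes are to stay tractable: negation would turn paths into their complements, which are on the hard side of our theorem.

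\subsection{Our results.}

A co-matching is a complete bipartite pattern from which a perfect matching is missing. A formula \emph{threads} a co-matching if it defines a directed path through its vertices that uses every missing edge. A class is \emph{thread-free} if it is monadically stable and no formula threads arbitrarily large co-matchings in its colored graphs. We prove the following dichotomy for every hereditary class $\CCC$.

\begin{enumerate}
\item If $\CCC$ is thread-free, then for every positive interpretation $\I$ the components of the reconfiguration graphs of ISR and DSR on $\I(\CCC)$ have diameter bounded in terms of $\CCC$, $\I$ and $k$. Both problems are fixed-parameter tractable, including their shortest sequence versions (Theorems~\ref{thm:bounded} and~\ref{thm:algo}).
\item Otherwise there is one positive interpretation $\I$ such that ISR and DSR on $\I(\CCC)$ are $\XL$-complete under non-uniform fpt-reductions. For ISR the diameter is unbounded already with two tokens (Theorem~\ref{thm:hard}).
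\end{enumerate}

The first part covers distance-$r$ ISR and DSR on $\CCC$ itself, for all $r$. More generally, it holds for any combination of packing and covering constraints, such as perfect codes, multiple domination and induced forests.

A subgraph closed class is thread-free exactly if it is nowhere dense, by~\cite{AA}, so we recover the boundary of~\cite{Siebertz}. All co-matching-free monadically stable classes are thread-free, and so are all classes of bounded shrub-depth. Complements of paths are monadically stable but not thread-free. Hence reconfiguration and model checking have different limits of tractability.

The main work is in the first part. From long shortest sequences, for any number of tokens, we extract a threaded co-matching. We pass to an infinite graph and remove all edges that are predicted by a countable elementary subgraph. This construction is a form of the decomposition of Baldwin and Shelah~\cite{BS}, and we obtain it from the separation theorem of Gajarsk\'y et al.~\cite{flipper}; see also~\cite{PT}. We then show that tokens can be held in place only by predicted edges that are missing. A recurrence argument produces many such missing edges of the same kind along a definable path.

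The link between existential positive formulas and co-matchings, and the use of reflexive adjacency, are taken from M\"ahlmann and Siebertz~\cite{MS}. The lower bound uses tokens as heads on tapes, as in Bousquet et al.~\cite{tape}, and local simulation of a machine, as in Wrochna~\cite{Wrochna}.

\section{Preliminaries}

\head{Graphs.}
Graphs are simple and undirected, and they are finite outside Section~\ref{sec:short}. A class is \emph{hereditary} if it is closed under induced subgraphs. A \emph{colored graph} carries finitely many unary predicates, which may overlap. A sequence $a_1,b_1,\dots,a_n,b_n$ of distinct vertices is a \emph{co-matching} of order $n$ if $a_ib_j$ is an edge exactly when $i\ne j$. It is a \emph{half-graph} if $a_ib_j$ is an edge exactly when $i<j$. Edges inside the two sides are arbitrary. A \emph{flip} of a graph is given by a finite partition of the vertices and a set of pairs of parts, not necessarily distinct, between which adjacency is complemented.

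\head{Logic.}
All formulas are first-order formulas over colored graphs. We write $x\simeq y$ for ``$x$ and $y$ are equal or adjacent''. A formula is \emph{positive} if it is built with $\wedge$, $\vee$ and $\exists$ from $x=y$, $x\simeq y$, colors and negated colors. For example, $\dist(x,y)\le r$ is positive, while $x\neq y$ is not allowed. We use basic model theory (types, saturation, coheirs) as presented in~\cite{TZ}.

\head{Monadic stability.}
A class $\CCC$ is \emph{monadically stable} if no formula $\chi(\bar x,\bar y)$ linearly orders arbitrarily long sequences of tuples in colored graphs from $\CCC$. We need two known results.

\begin{lemma}[Gajarsk\'y et al.~\cite{flipper}]\label{lem:sep}
Let $\CCC$ be monadically stable, let $M$ be a model of the theory of $\CCC$, and let $\G$ be an elementary extension of $M$. For every vertex $v\notin M$ and every $r$ there is a flip of $\G$, with parts definable using parameters from $M$, in which no path of length at most $r$ joins $v$ to $M$.
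\end{lemma}

\begin{lemma}[Dreier et al.~\cite{DEMMPT}]\label{lem:mc}
For every monadically stable class $\CCC$ there is an algorithm that decides whether a colored $n$-vertex graph from $\CCC$ satisfies a given sentence $\chi$ in time $f(\chi)\cdot n^6$, for some function $f$.
\end{lemma}

\head{Thread-free classes.}
A formula $\sigma(x,y)$ \emph{threads} a sequence $v_1,\dots,v_m$ of distinct vertices if $\sigma(v_i,v_j)$ holds exactly when $j=i+1$. A class $\CCC$ is \emph{thread-free} if it is monadically stable and no formula threads co-matchings of arbitrarily large order in colored graphs from $\CCC$.

Thus large co-matchings are allowed, but the rest of the graph must not organize them into paths. Paths are definable in every class of unbounded shrub-depth~\cite{POS}, so the second condition says that definable graphs on one side of a co-matching have bounded shrub-depth. We will not need this reading.

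For an example, take disjoint paths, choose an edge $a_ib_i$ in the $i$th path, and flip $\{a_1,a_2,\dots\}$ with $\{b_1,b_2,\dots\}$. This class has large co-matchings and unbounded shrub-depth. It is thread-free: the truth of $\sigma(u,v)$ for $u,v$ in different paths depends only on their types of bounded rank, so a thread can change paths only a bounded number of times.

\head{Reconfiguration.}
Let $\phi(\bar x_1,\dots,\bar x_k)$ be a formula in which each $\bar x_i$ is a $d$-tuple. A \emph{configuration} is a tuple $(\bar a_1,\dots,\bar a_k)$ satisfying $\phi$. The $\bar a_i$ are its \emph{tokens} and the $kd$ vertices are its \emph{entries}. A \emph{walk} is a sequence of configurations in which consecutive members differ in at most one token. The \emph{distance} between two configurations is the least number of steps of a walk between them. For each $\ell$, being at distance at most $\ell$ is first-order definable. We call $\phi$ \emph{bounded} on $\CCC$ if there is one bound on all finite distances in all colored graphs from $\CCC$.

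A \emph{packing-covering formula} is built with $\wedge$ and $\vee$ from formulas of three forms, where $\bar y$ is also a $d$-tuple:
\begin{itemize}
\item[(F1)] $\alpha(\bar x_i)$, with $\alpha$ arbitrary;
\item[(F2)] $\neg\gamma(\bar x_1,\dots,\bar x_k)$, with $\gamma$ positive;
\item[(F3)] $\forall\bar y\,\bigl(\beta(\bar y)\to\bigvee_{i\in I}\delta_i(\bar x_i,\bar y)\bigr)$, with $I\subseteq[k]$, $\beta$ arbitrary and all $\delta_i$ positive.
\end{itemize}
Our tokens are labeled. For problems on sets, the distance is the minimum over the $k!$ labelings of the target.

\head{Positive interpretations.}
A \emph{positive interpretation} $\I$ consists of an arbitrary formula $\alpha(\bar x)$ and a positive formula $\psi(\bar x,\bar y)$. The vertices of $\I(G)$ are the tuples satisfying $\alpha$, and distinct tuples are adjacent if they satisfy $\psi$ in some order. An instance of ISR or DSR on $\I(\CCC)$ consists of a colored graph $G$ from $\CCC$ and two independent, respectively dominating, sets of size $k$ in $\I(G)$. Being a vertex has the form (F1), being distinct and being distinct and non-adjacent have the form (F2), and domination has the form (F3). So both problems are given by packing-covering formulas.

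\head{Parameterized complexity.}
A problem is fixed-parameter tractable if it can be solved in time $f(k)\cdot n^{O(1)}$. We do not require $f$ to be computable. The class $\XL$ consists of the problems solvable in space $f(k)\log n$ for a computable $f$, and it contains complete problems for all levels of the $\mathsf W$-hierarchy. A \emph{non-uniform} fpt-reduction may use advice of length $f(k)\cdot n^{O(1)}$ that depends only on $n$ and $k$. A problem that is $\XL$-hard under such reductions is not fixed-parameter tractable unless \textsc{Clique} has circuits of size $f(k)\cdot n^{O(1)}$.

\section{Short reconfiguration sequences}\label{sec:short}

In this section, up to Theorem~\ref{thm:bounded}, $\CCC$ is a monadically stable class and $\phi$ is a packing-covering formula that is not bounded on $\CCC$. Our goal is to thread large co-matchings.

A \emph{ray} is a sequence $c=(c_0,c_1,\dots)$ of configurations in which $c_i$ and $c_j$ are at distance $|i-j|$. By compactness there is a graph $\G$, with the colors of $\phi$, that contains a ray and satisfies every sentence true in all colored graphs from $\CCC$. We take $\G$ to be $\aleph_2$-saturated and strongly $\aleph_1$-homogeneous. A \emph{model} is a countable elementary substructure of $\G$. The next two subsections apply to every model $M$. We choose $M$ in Section~\ref{sec:thread}.

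\subsection{Predicted edges}

We write $\bar a\equiv_M\bar b$ if the two tuples have the same type over $M$. Then an automorphism of $\G$ fixing $M$ pointwise maps $\bar a$ to $\bar b$. Recall that two $M$-definable sets with the same intersection with $M$ are equal.

An \emph{$M$-flip} is a flip of $\G$ with $M$-definable parts. There are countably many. An $M$-flip \emph{$r$-separates} $v$ if it contains no path of length at most $r$ from $v$ to $M$. By Lemma~\ref{lem:sep}, every $v\notin M$ is $r$-separated by some $M$-flip.

For every vertex $v$ there is a unique $M$-definable set $D_v$ with
\[D_v\cap M=N(v)\cap M.\]
For $v\in M$ it is $N(v)$. For $v\notin M$, take an $M$-flip that $1$-separates $v$; then $D_v$ is the union of the parts that are flipped with the part of $v$. We think of $D_v$ as the neighborhood of $v$ predicted by $M$. It depends only on the type of $v$ over $M$. Define a relation $H$ that records the wrong predictions:
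\[H(v,w)\iff v\ne w\text{ and exactly one of }w\in N(v),\ w\in D_v\text{ holds}.\]

\begin{lemma}\label{lem:H}
The relation $H$ is an undirected graph in which all vertices of $M$ are isolated. It is invariant under automorphisms fixing $M$ pointwise. If $F$ $r$-separates $v$, then the balls of radius $r$ around $v$ in $F$ and in $H$ coincide, and $D_u$ is a union of parts of $F$ whenever $\dist_H(v,u)<r$. In particular, every $H$-ball around a vertex outside $M$ is definable with parameters and disjoint from $M$.
\end{lemma}
\begin{proof}
Invariance is clear, and by the definition of $D_v$ no pair with an end in $M$ is in $H$. If $F$ $1$-separates $u$, then the description of $D_u$ above shows that $H(u,w)$ holds exactly for the neighbors $w$ of $u$ in $F$. If $F$ $r$-separates $v$, this applies to all $u$ with $\dist_F(v,u)<r$. The case $r=2$ shows that $H$ is symmetric. The statement on balls follows by induction on the radius.
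\end{proof}

The symmetry of $H$ means that for all $v,w$,
\begin{equation}\label{eq:sym}
w\in D_v\iff v\in D_w.
\end{equation}
Although $H$ need not be a flip of $\G$, its finite pieces can be recovered from marked reference vertices by a single formula.

\begin{lemma}\label{lem:define}
There is a formula $\eta(x,y)$ such that for every finite set $A$, some finite induced subgraph of $\G$ containing $A$ has a coloring in which $\eta$ defines $H$ on $A$.
\end{lemma}
\begin{proof}
Choose a finite $S\subseteq M$ such that $u,v\in A$ have the same neighbors in $S$ only if $D_u=D_v$. For each $u\in A$, elementarity gives a vertex $m_u\in M$ that has the same neighbors in $S$ as $u$ and lies in the same sets $D_w$, $w\in A$, as $u$. For $w\in A$, by~\eqref{eq:sym},
\[m_u\in N(w)\iff m_u\in D_w\iff u\in D_w\iff w\in D_u.\]
Color $S$ and the set of all $m_u$. For $x,y\in A$ we have $y\in D_x$ if and only if some $m_u$ is adjacent to $y$ and has the same neighbors in $S$ as $x$. This gives $\eta$.
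\end{proof}

Let $A$ be finite. A \emph{free copy} of $\bar b$ over $A$ is a tuple $\bar b'\equiv_M\bar b$ such that every formula with parameters in $M\cup A$ satisfied by $\bar b'$ is also satisfied by a tuple from $M$.

\begin{lemma}\label{lem:free}
Free copies exist. The entries outside $M$ of a free copy over $A$ are at infinite $H$-distance from $A$.
\end{lemma}
\begin{proof}
For existence, realize a coheir of the type of $\bar b$ over $M$. An $H$-ball around $a\in A\setminus M$ is definable over $M\cup\{a\}$ and has no vertex in $M$. Hence it contains no entry of a free copy. The vertices of $A\cap M$ are isolated in $H$.
\end{proof}

Call tuples \emph{$\rho$-apart} if any two entries outside $M$ from different tuples are at $H$-distance more than $\rho$. The following is a locality lemma of Gaifman type.

\begin{lemma}\label{lem:local}
Let $\bar a_1,\dots,\bar a_m$ be $2^q$-apart, let $\bar a_1',\dots,\bar a_m'$ be $2^q$-apart, and let $\bar a_i\equiv_M\bar a_i'$ for each $i$. Then $\bar a_1\cdots\bar a_m$ and $\bar a_1'\cdots\bar a_m'$ satisfy the same formulas of quantifier rank at most $q$.
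\end{lemma}
\begin{proof}
We use induction on $q$. For $q=0$ it suffices to consider entries $u,w\notin M$ of different tuples. They are distinct and not adjacent in $H$, so they are adjacent in $\G$ if and only if $w\in D_u$. This depends only on the types of $u$ and $w$ over $M$.

For $q>0$, by symmetry it suffices to answer a vertex $v$ on the first side by a vertex $v'$ on the second side such that the hypothesis holds for $q-1$. If $v\in M$, add $v$ as a new tuple on both sides. If $v\notin M$ is within $H$-distance $2^{q-1}$ of some $\bar a_i$, choose $v'$ with $\bar a_iv\equiv_M\bar a_i'v'$ and extend the $i$th tuples. The tuples remain $2^{q-1}$-apart by the triangle inequality and the invariance of $H$. Otherwise let $v'$ be a free copy of $v$ over the second side, and add $v$ and $v'$ as new tuples.
\end{proof}

\subsection{Ties}

A \emph{tie} is an edge of $H$ that is not an edge of $\G$, that is, a predicted edge that is missing. Let $q$ be the quantifier rank of $\phi$, and let $s$ bound the number of quantifiers in the formulas $\gamma$ and $\delta_i$ occurring in $\phi$. Put
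\[\rho=2^q,\qquad R=2d\rho+s.\]
A vertex is \emph{tied} if it is within $H$-distance $R$ of an end of a tie.

The next lemma is the only place where positivity enters. It says that moving a tuple away from a region without ties creates no new closeness.

\begin{lemma}\label{lem:transfer}
Let $\psi(\bar x,\bar y)$ be positive with at most $s$ quantifiers. Let $\bar b$ be a tuple of vertices outside $M$ such that no tie has an end within $H$-distance $s$ of $\bar b$. Let $\bar b'\equiv_M\bar b$ be at infinite $H$-distance from $\bar a$. Then $\psi(\bar a,\bar b')$ implies $\psi(\bar a,\bar b)$.
\end{lemma}
\begin{proof}
Write $\psi$ in prenex form, and let $W$ consist of the entries of $\bar a$ and $\bar b'$ and at most $s$ witnesses. Let $W_1$ be the union of the components of $H[W]$ that meet $\bar b'$. It avoids $\bar a$, and its vertices are within $H$-distance $s$ of $\bar b'$. Let $\pi$ be an automorphism fixing $M$ pointwise with $\pi(\bar b')=\bar b$. Define $h$ on $W$ to be $\pi$ on $W_1$ and the identity elsewhere.

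The map $h$ preserves colors, negated colors and equality. It preserves $\simeq$ inside $W_1$ and inside $W\setminus W_1$. Suppose that $u\in W_1$ and $w\in W\setminus W_1$ are adjacent in $\G$. They are not adjacent in $H$, so $w\in D_u=D_{\pi(u)}$. If $\pi(u)\simeq w$ failed, then $\pi(u)w$ would be a tie with an end within $H$-distance $s$ of $\bar b$. So $h$ preserves $\simeq$, and the images of the witnesses show $\psi(\bar a,\bar b)$.
\end{proof}

\begin{lemma}\label{lem:untie}
From every configuration $e$ there is a walk with $k$ steps to a configuration $e^*$ in which all entries outside $M$ are tied. Each step only replaces entries by vertices of $M$.
\end{lemma}
\begin{proof}
We treat the tokens in turn. Let $e$ denote the current configuration and $\bar a$ its $i$th token. Join two entries of $\bar a$ outside $M$ if their $H$-distance is at most $\rho$. Let $\bar b$ consist of those components that contain a vertex that is not tied. Write $\bar a=(\bar b,\bar a_0)$. Then $\bar b$ and $\bar a_0$ are $\rho$-apart, and by the choice of $R$ no tie has an end within $H$-distance $d\rho+s$ of $\bar b$.

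Let $\bar b'$ be a free copy of $\bar b$ over $e$. By invariance, it has the same property. Let $e'$ arise from $e$ by replacing the $i$th token with $(\bar b',\bar a_0)$. We show that every constituent of $\phi$ that holds for $e$ holds for $e'$. For (F1) this follows from Lemma~\ref{lem:local}, and for (F2) from Lemma~\ref{lem:transfer}.

For (F3), let $\bar y$ satisfy $\beta$. Let $\bar y_1$ consist of the entries of $\bar y$ that can be reached from $\bar b$ or $\bar b'$ by hops of $H$-length at most $\rho$ through entries of $\bar y$. Write $\bar y=(\bar y_1,\bar y_0)$. Then $\bar y_0$ is $\rho$-apart from each of $\bar y_1$, $\bar b$ and $\bar b'$. Moreover, $\bar y_1$ lies outside $M$, and no tie has an end within $H$-distance $s$ of it.

Let $\bar y_1'$ be a free copy of $\bar y_1$ over $e$, $\bar b'$ and $\bar y$, and put $\bar y'=(\bar y_1',\bar y_0)$. By Lemma~\ref{lem:local}, $\bar y'$ satisfies $\beta$. So for some $j\in I$, the formula $\delta_j$ holds for the $j$th token of $e$ and $\bar y'$. It also holds for the $j$th token of $e'$ and $\bar y'$. This is trivial if $j\ne i$. For $j=i$ it follows from Lemma~\ref{lem:local}, because $(\bar a_0,\bar y')$ is $\rho$-apart from both $\bar b$ and $\bar b'$. By Lemma~\ref{lem:transfer} we may now replace $\bar y_1'$ by $\bar y_1$. Thus (F3) holds for $e'$.

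Hence $e'$ satisfies $\phi$. As $\bar b'$ is a free copy over $e$, some tuple from $M$ can take its place. This is the required step.
\end{proof}

Let $e_0,e_1,\dots$ be an infinite walk, and write $e_j(p)$ for the entry of $e_j$ in position $p\in[kd]$. The \emph{history graph} of the walk has a node $(j,p)$ whenever $e_j(p)\notin M$. We call $j$ the \emph{time} and $e_j(p)$ the \emph{vertex} of this node. We link $(j,p)$ with $(j,p')$ if their vertices are at $H$-distance at most $\rho$. We link $(j,p)$ with $(j+1,p)$ if their vertices are equal.

\begin{lemma}\label{lem:persist}
Suppose that no walk leads from $e_0$ to a configuration with all entries in $M$. Then some component of the history graph has a node at every time.
\end{lemma}
\begin{proof}
Suppose not. The times of a component form an interval, and only finitely many components have a node at time $0$. So there is a time $\ell$ at which none of these has a node. Call a node \emph{late} if its time is at most $\ell$ and its component has no node at time $0$.

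Let $\bar b$ list the distinct vertices of late nodes, and let $\bar b'$ be a free copy of $\bar b$ over $e_0,\dots,e_\ell$. At every late node, replace the vertex by its copy. At each time the late entries are $\rho$-apart from the remaining entries, both before and after the replacement. By Lemma~\ref{lem:local}, all $\ell+1$ modified tuples satisfy $\phi$. Since $\bar b'$ is a free copy, they still do when a suitable tuple from $M$ is used instead of $\bar b'$.

An entry that was unchanged between two consecutive times is still unchanged, because it lies in $M$ or its two nodes are linked. So we have obtained a walk. It starts at $e_0$, where no node is late, and it ends in $M$, because all nodes at time $\ell$ are late. This is a contradiction.
\end{proof}

\subsection{Threading a co-matching}\label{sec:thread}

The types of rays over a model $M$ form a compact Hausdorff space, since being a ray is a conjunction of first-order conditions. The shift $(c_0,c_1,\dots)\mapsto(c_1,c_2,\dots)$ acts continuously on this space. A \emph{minimal set} is an inclusion-minimal nonempty closed set that the shift maps into itself. Every nonempty closed set that is mapped into itself contains one.

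We use the standard recurrence property of minimal sets. If $Z$ is minimal and $U\subseteq Z$ is nonempty and relatively open, then the orbit of every point of $Z$ visits $U$ with bounded gaps. Indeed, the points that never visit $U$ form a proper closed invariant subset of $Z$, which must be empty. By compactness there is then a uniform bound on the time of the first visit.

\begin{lemma}\label{lem:ray}
There are a model $M$ and a ray $c$ such that
\begin{enumerate}
\item[(i)] the type of $c$ over $M$ lies in a minimal set, and
\item[(ii)] no set that is definable with parameters and disjoint from $M$ contains an entry of every $c_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (ii) fails whenever (i) holds. For $\xi<\omega_1$ we construct an increasing chain of models $M_\xi$, minimal sets $Z_\xi$ over $M_\xi$, and definable sets $B_\xi$. Every type in $Z_\xi$ will restrict to a type in $Z_\zeta$ for each $\zeta<\xi$. Choose $M_0$ and $Z_0$ arbitrarily.

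Given $M_\xi$ and $Z_\xi$, take a ray whose type is in $Z_\xi$. Let $B_\xi$ be a definable set that is disjoint from $M_\xi$ and meets all its configurations. Let $M_{\xi+1}$ be a model containing $M_\xi$ and the parameters of $B_\xi$. Consider the types of rays over $M_{\xi+1}$ that restrict into $Z_\xi$ and say that every configuration meets $B_\xi$. They form a nonempty closed invariant set, and we let $Z_{\xi+1}$ be a minimal subset. At a limit ordinal, take the union of the models. The types restricting into all earlier $Z_\zeta$ form a nonempty closed invariant set by compactness, and we again take a minimal subset.

For any finitely many sets $B_\xi$, some configuration meets all of them. By saturation, one configuration meets every $B_\xi$. One of its entries lies in uncountably many $B_\xi$. Among these choose $B_{\xi_1},B_{\xi_2},\dots$, with $\xi_1<\xi_2<\cdots$, that are defined by the same formula $\chi(x,\bar y)$ with parameters $\bar p_1,\bar p_2,\dots$. By elementarity, $M_{\xi_i+1}$ contains a vertex $v_i\in B_{\xi_1}\cap\dots\cap B_{\xi_i}$. For $j>i$ we have $v_i\in M_{\xi_j}$, so $v_i\notin B_{\xi_j}$. Thus $\chi(v_i,\bar p_j)$ holds if and only if $j\le i$. Arbitrarily long finite orders of this form then occur in colored graphs from $\CCC$, contradicting monadic stability.
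\end{proof}

\begin{theorem}\label{thm:bounded}
Every packing-covering formula is bounded on every thread-free class.
\end{theorem}
\begin{proof}
We keep the assumption that $\CCC$ is monadically stable and $\phi$ is not bounded on $\CCC$, and we show that $\CCC$ is not thread-free. Take $M$ and $c$ from Lemma~\ref{lem:ray}, and let $Z$ be the minimal set containing the type of $c$.

No walk leads from $c_0$ to a configuration $m$ with all entries in $M$. Otherwise $c_0$ is at some finite distance $\ell$ from $m$. This is an open condition on types over $M$, so by recurrence infinitely many $c_j$ are within distance $\ell$ of $m$. That is impossible for a ray.

The \emph{kind} of a tie $uw$, with its ends taken in this order, is the pair $(D_u,D_w)$.

\begin{claim}\label{cl:kinds}
There are a finite set $\mathcal K$ of kinds and a set $T\subseteq\mathbb N$ with bounded gaps such that the following holds for $j\in T$. If $uw$ is a tie and $u$ is within $H$-distance $R$ of an entry of $c_j$, then the kind of $uw$ is in $\mathcal K$.
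\end{claim}
\begin{claimproof}
Assign to each of the $kd$ positions either a vertex of $M$ or an $M$-flip. Consider the types in $Z$ for which each entry of the first configuration equals the assigned vertex or is $(R+2)$-separated by the assigned flip. This set is closed, because separation is a conjunction of one formula for each vertex of $M$. There are countably many assignments, and by Lemma~\ref{lem:sep} the corresponding sets cover $Z$.

By the Baire category theorem, one of these sets has nonempty interior in $Z$. Let $T$ be the set of times at which the orbit of the type of $c$ visits it. By recurrence, $T$ has bounded gaps. For $j\in T$ and a tie $uw$ as in the claim, the entry in question lies outside $M$. By Lemma~\ref{lem:H}, $D_u$ and $D_w$ are unions of parts of one of the assigned flips. This leaves finitely many possibilities.
\end{claimproof}

Call $u$ \emph{good} if there is a tie $uw$ with kind in $\mathcal K$. Fix one such $w=w(u)$, and call the kind of this tie the kind of $u$. Build an infinite walk as follows. For $j=0,1,\dots$, go from $c_j$ to $c_j^*$ as in Lemma~\ref{lem:untie}, return the same way, and step to $c_{j+1}$. By Lemma~\ref{lem:persist}, its history graph has a component with a node at every time. Let $Y$ be the set of vertices of the nodes of this component.

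\begin{claim}\label{cl:Y}
The set $Y$ has unbounded diameter in $H$. There is a constant $R'$ such that every vertex of $Y$ is within $H$-distance $R'$ of a good vertex.
\end{claim}
\begin{claimproof}
The set $Y$ lies outside $M$ and contains an entry of every $c_j$. By Lemma~\ref{lem:H} and Lemma~\ref{lem:ray}(ii), it is not contained in an $H$-ball.

Call the time at which the walk reaches $c_j^*$, for $j\in T$, a \emph{checkpoint}. The vertex of a node at a checkpoint is a tied entry of $c_j$. By Claim~\ref{cl:kinds} it is within $H$-distance $R$ of a good vertex. Checkpoints occur with bounded gaps, and there are at most $kd$ nodes at each time. Hence every node of our component is joined to a node at a checkpoint by a bounded number of links. Each link changes the vertex by $H$-distance at most $\rho$.
\end{claimproof}

Put $\Delta=2R'+\rho+3$. Let $\Theta$ be the graph on the good vertices in which distinct vertices are adjacent if their $H$-distance is at most $\Delta$. The good vertices within $H$-distance $R'$ of $Y$ lie in a single component of $\Theta$. By Claim~\ref{cl:Y} this component has unbounded diameter, so $\Theta$ has arbitrarily long induced paths.

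Let $\mathcal K'\subseteq\mathcal K$ be minimal such that $\Theta$ has arbitrarily long induced paths using only kinds from $\mathcal K'$, and fix $\kappa\in\mathcal K'$. By minimality there is a $g$ such that every such path on $g$ vertices contains a vertex of kind $\kappa$. So for every $n$ there is an induced path $\Pi$ in $\Theta$ containing vertices $u_1,\dots,u_n$ of kind $\kappa$, in this order, with consecutive ones between $2$ and $g+1$ steps apart. Put $w_i=w(u_i)$.

\begin{claim}
The sequence $u_1,w_1,\dots,u_n,w_n$ is a co-matching in $\G$.
\end{claim}
\begin{claimproof}
For $i\ne j$ we have $\dist_H(u_i,u_j)>\Delta\ge3$. Hence the $2n$ vertices are distinct, and $u_i$ and $w_j$ are not adjacent in $H$. Since $u_iw_i$ is a tie, it is a non-edge of $\G$ and $u_i\in D_{w_i}$. The kinds agree, so $u_i\in D_{w_j}$. As $u_iw_j$ is not an edge of $H$, it is an edge of $\G$.
\end{claimproof}

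It remains to thread this co-matching. Let $A$ be a finite set containing $\Pi$, all $w_i$, and an $H$-path of length at most $\Delta$ for each edge of $\Pi$. Two distinct vertices of $\Pi$ are consecutive if and only if their distance in $H[A]$ is at most $\Delta$. Apply Lemma~\ref{lem:define} to $A$. Use further colors for $A$, for $\Pi$, for the set of all $w_i$, and for the $u_i$ according to $i$ modulo $3$.

Now $w_i$ is the only colored $w_j$ that is not adjacent to $u_i$. Also, $u_{i+1}$ is the only vertex with the next residue that is reached from $u_i$ in at most $g+1$ steps along $\Pi$ without passing another $u_j$. Hence a formula depending only on $\Delta$ and $g$ threads the co-matching in a colored finite induced subgraph of $\G$. That subgraph is also an induced subgraph of a graph from $\CCC$. After restricting all quantifiers to it by one more color, a single formula threads co-matchings of every order in colored graphs from $\CCC$.
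\end{proof}

\begin{theorem}\label{thm:algo}
Let $\CCC$ be thread-free. There is an algorithm that, given a packing-covering formula $\phi$, a colored $n$-vertex graph from $\CCC$ and two configurations, computes their distance, possibly $\infty$, in time $f(\phi)\cdot n^6$ for some function $f$. In particular, distance-$r$ ISR and distance-$r$ DSR are fixed-parameter tractable on $\CCC$ with parameter $k+r$.
\end{theorem}
\begin{proof}
Mark the entries of the source and the target by colors. For $\ell=0,1,\dots$, use Lemma~\ref{lem:mc} to test whether the target is within distance $\ell$ of the source. If so, return $\ell$. Otherwise test whether some configuration is at distance exactly $\ell+1$ from the source, and return $\infty$ if there is none. Both tests are first-order sentences. By Theorem~\ref{thm:bounded}, the number of rounds is bounded in terms of $\CCC$ and $\phi$.
\end{proof}

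\section{Lower bounds}

We first find a common obstruction in all classes that are not thread-free. Then we use it to simulate a machine.

\subsection{Threaded semi-ladders}

Let $\epsilon(x,y)$ be a formula. A sequence $a_1,b_1,\dots,a_N,b_N$ of distinct vertices is an \emph{$\epsilon$-semi-ladder} of order $N$ if $\epsilon(a_i,b_j)$ holds for all $i<j$ and $\epsilon(a_i,b_i)$ fails for all $i$. Co-matchings and half-graphs are semi-ladders for $x\simeq y$.

The \emph{star $r$-crossing} of order $N$ has roots $a_1,\dots,a_N$ and $b_1,\dots,b_N$. Each $a_i$ is joined to each $b_j$ by a path $\pi_{ij}$ with $r$ private inner vertices. Its \emph{layers} $L_0,\dots,L_{r+1}$ are given by the positions along these paths. In the \emph{clique $r$-crossing} the neighborhood of each root is turned into a clique. A \emph{flipped} crossing is a flip whose parts are the layers.

\begin{lemma}[Ne\v set\v ril et al.~\cite{NOPRS}, Dreier et al.~\cite{DMT24}]\label{lem:cross}
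Let $\CCC$ be a hereditary class that is not monadically stable and whose half-graphs have bounded order. Then for some $r\ge1$ the class $\CCC$ contains flipped star or clique $r$-crossings of arbitrarily large order.
\end{lemma}

Indeed, such a class is not monadically dependent by~\cite{NOPRS}. Of the four families of induced subgraphs that characterize this situation in~\cite{DMT24}, the other two contain large half-graphs.

\begin{lemma}\label{lem:ladder}
Let $\CCC$ be hereditary and not thread-free. There are a positive formula $\epsilon$ and a formula $\sigma$ such that, for every $N$, the formula $\sigma$ threads an $\epsilon$-semi-ladder of order $N$ in some colored graph $G_N$ from $\CCC$ with $N^{O(1)}$ vertices.
\end{lemma}
\begin{proof}
We first ignore the size bound. If $\CCC$ has threaded co-matchings, we are done. If it has arbitrarily large half-graphs, color their sides. Inclusion of neighborhoods orders both sides, and $b_i$ is the last non-neighbor of $a_i$ on its side. So a fixed formula threads them.

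Otherwise Lemma~\ref{lem:cross} applies, and we may assume that the same pairs of layers are flipped in all the crossings. Color the layers. The edges between consecutive layers of the unflipped crossing are then definable. Color also the path that runs from $a_1$ through $\pi_{11},\pi_{21},\pi_{22},\pi_{32},\dots$ to $b_N$, and orient it by positions modulo $3$. Any subsequence of this path with bounded gaps can be colored and threaded. There are two cases.
\begin{itemize}
\item Two consecutive layers are flipped with each other. Then the vertices of $\pi_{11},\dots,\pi_{NN}$ in these layers form a co-matching, which is such a subsequence.
\item No two consecutive layers are flipped with each other. Mark the inner vertices of the paths $\pi_{ij}$ with $i<j$. Let $\epsilon(x,y)$ say that $x\simeq z_1\simeq\dots\simeq z_r\simeq y$ for some marked vertices $z_t\in L_t$. Then $\epsilon(a_i,b_j)$ holds exactly when $i<j$. So the roots form an $\epsilon$-semi-ladder, which is again such a subsequence.
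\end{itemize}

For the size bound, write $\sigma(x,y)$ in prenex form with quantifiers $Q_1z_1,\dots,Q_hz_h$. Let $U_0$ consist of the semi-ladder and of witnesses for $\epsilon(a_i,b_j)$, $i<j$. Obtain $U_t$ from $U_{t-1}$ as follows. For every assignment of $x,y,z_1,\dots,z_{t-1}$ in $U_{t-1}$, add a witness for $z_t$ if $Q_t$ is existential, or a counterexample if it is universal, whenever one exists. Restricting each $Q_t$ to $U_t$ does not change the truth of $\sigma$ on $U_0$. The graph induced by $U_h$, with the sets $U_t$ as new colors, has polynomial size and belongs to $\CCC$. The semi-ladder survives because $\epsilon$ is existential.
\end{proof}

For an integer $z$, let $\langle z\rangle=z$ if $|z|\le1$ and $\langle z\rangle=\infty$ otherwise. A \emph{table} $\mathcal T$ consists of a number $t$ and a subset of $[t]^2\times\{-1,0,1,\infty\}^2$. A \emph{$\mathcal T$-graph of width $n$} is a graph with vertex set
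\[\bigcup_{\tau\in[t]}\{\tau\}\times A_\tau\times B_\tau,\qquad A_\tau,B_\tau\subseteq[n],\]
in which distinct vertices $(\tau,v,p)$ and $(\tau',v',p')$ are adjacent if and only if the tuple $(\tau,\tau',\langle v'-v\rangle,\langle p'-p\rangle)$ is in the table. We call $\tau$ the \emph{sort} of the vertex.

\begin{lemma}\label{lem:interpret}
In the setting of Lemma~\ref{lem:ladder}, for every table $\mathcal T$ there is a positive interpretation $\I$ with the following property. Given a $\mathcal T$-graph $J$ of width $n$ and the graph $G_N$ with its semi-ladder, where $N>\max(n,t)$, one can compute in polynomial time a coloring of $G_N$ and an isomorphism from $J$ to $\I(G_N)$.
\end{lemma}
\begin{proof}
Represent $(\tau,v,p)$ by the tuple
\[(a_\tau;\ a_v,b_v,a_{v+1},b_{v+1};\ a_p,b_p,a_{p+1},b_{p+1}).\]
Color the two sides of the semi-ladder, each of $a_1,\dots,a_t$, and the $a_i$ with index in each of the sets $A_\tau$ and $B_\tau$. Using $\sigma$, a fixed formula defines the set of representing tuples. On the semi-ladder both equality and inequality of indices are positive:
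\[i=j\iff a_i=a_j,\qquad\quad i\ne j\iff\epsilon(a_i,b_j)\vee\epsilon(a_j,b_i).\]
Each value of $\langle v'-v\rangle$ or $\langle p'-p\rangle$ is described by one equality or by three inequalities between indices that occur in the two tuples. Sorts are read from colors. So adjacency is a positive formula.
\end{proof}

\subsection{Simulating multi-head automata}

\begin{lemma}\label{lem:machine}
There is a table $\mathcal T$ such that ISR and DSR are $\XL$-hard on $\mathcal T$-graphs under fpt-reductions.
\end{lemma}
\begin{proof}
We reduce from the acceptance problem for deterministic two-way multi-head automata over a binary alphabet, parameterized by the size of the automaton. This problem is $\XL$-hard. By the classical simulation of logarithmic space with heads, a fixed machine working in space $f(k)\log n$ is simulated by an automaton computable from $k$~\cite{Hartmanis,EST}. Let $\mathcal A$ be an automaton and let $w$ be its input, of length $n$ including end markers.

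\head{A fixed machine.}
We use one deterministic machine $U$ for all instances. It has a work tape with $m$ cells, where $m$ is computable from $\mathcal A$, and every cell owns a read-only head on $w$. In one step $U$ does one of two things.
\begin{itemize}
\item It rewrites the current cell and moves to an adjacent cell, possibly changing its state.
\item It stays at the current cell, reads the letter under that cell's head, moves this head by one position, and enters a different state.
\end{itemize}
Reading without moving is simulated by a move and its reversal. The machine starts with a description of $\mathcal A$ on its work tape and interprets it, using the heads of the first cells as the heads of $\mathcal A$. If $\mathcal A$ accepts, then $U$ resets all heads, erases the work tape and halts on the first cell. Every configuration of $U$ has at most one successor, and this final configuration has none. Therefore $\mathcal A$ accepts $w$ if and only if the initial and the final configuration are connected by forward and backward steps.

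Describe a configuration of $U$ by $2m$ variables. For $v\in[m]$, the variable $X_v$ holds the content of cell $v$, including the state if the machine is at $v$. The variable $P_v\in[n]$ holds the position of the head of cell $v$. Call $X_v$ \emph{coupled} with $X_{v+1}$ and with $P_v$.

Every step changes exactly two coupled variables. For each coupled pair, these steps split into a constant number of \emph{rules}. A rule applies to each of its two variables an injective partial map whose domain and range are disjoint. For $X_v$ the map consists of one pair of values. For $P_v$ it is $p\mapsto p+1$ or $p\mapsto p-1$, restricted to positions with a given letter and a given parity. Rules and their inverses preserve the property that exactly one cell carries a state.

\head{Changing one variable at a time.}
For each variable $X$, define a graph $\Gamma_X$ containing all values of $X$. For every rule $\lambda$ involving $X$ and every pair $x\mapsto x'$ of its map, add a \emph{$\lambda$-path} from $x$ to $x'$ with two new inner vertices. Its four vertices have \emph{stages} $0,1,2,3$. The $\lambda$-paths of a single rule are disjoint.

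A \emph{placement} puts each variable $X$ on a vertex of $\Gamma_X$. It is \emph{legal} if, whenever one of the two variables of a rule $\lambda$ is on an inner vertex of a $\lambda$-path, the other is on a $\lambda$-path too and their stages differ by at most one. A \emph{slide} moves one variable along an edge and keeps the placement legal. An application of a rule is simulated by the slides through the stages
\[(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ (3,3).\]

Conversely, round a legal placement as follows. A variable on an inner vertex of a $\lambda$-path goes to the end of this path if the other variable of $\lambda$ is at stage $3$, and to its start otherwise. Consider a slide of $X$ along a $\lambda$-path, and let $X'$ be the other variable of $\lambda$. Before or after the slide, $X$ is on an inner vertex of this path. Hence $X'$ is on a $\lambda$-path, and no third variable is on an inner vertex for a rule involving $X$. So only the roundings of $X$ and $X'$ can change. Both before and after the slide, they are either the two starts or the two ends of the $\lambda$-paths of $X$ and $X'$. Thus the rounding is unchanged, or it changes by one application of $\lambda$ or its inverse.

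It follows that $\mathcal A$ accepts $w$ if and only if the initial and final placements are connected by slides.

\head{Independent sets.}
Add a loop at every vertex of every $\Gamma_X$. The graph $J$ has two cliques for each variable $X$, formed by the vertices and by the edges of $\Gamma_X$. Join a vertex and an edge of $\Gamma_X$ if they are not incident. For coupled $X$ and $X'$, join a vertex of $\Gamma_X$ and a vertex of $\Gamma_{X'}$ if together they violate legality.

An independent set of size $4m$ has one token in each clique. It consists of a legal placement and of one incident edge for each variable. A jump either changes one of these edges or slides a variable along its chosen edge. Every slide can be carried out by at most two jumps. As source and target we take the initial and final placements with their loops. This is the reduction to ISR.

\head{Dominating sets.}
The graph $J'$ has the same cliques, with no edges between them. For each clique add two \emph{guards}, each adjacent exactly to this clique. For each pair $(K,K')$ of cliques for which we defined edges in $J$, and for each $x\in K$, add a \emph{test vertex}. It is adjacent to $K\setminus\{x\}$ and to those vertices of $K'$ that are not adjacent to $x$ in $J$.

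Because of the guards, a dominating set of size $4m$ consists of one vertex from each clique. Such a choice dominates all test vertices if and only if it is independent in $J$. So $J'$ has the same solutions and jumps for DSR as $J$ has for ISR.

\head{The table.}
All vertices constructed for $X_v$ or $P_v$ get the coordinate $v$. A value $p$ of $P_v$ gets the last coordinate $p$, and so do the inner vertices and edges of the paths starting at $p$. Loops and test vertices inherit the coordinates of their vertex $x$. All remaining vertices get last coordinate $1$.

The sort of a vertex records its role in the construction, including whether it belongs to $J$ or $J'$. For a value $p$ of $P_v$ and for its loop and test vertices, the sort also records the parity of $p$ and the letters at $p-1$, $p$ and $p+1$. These determine the stage of $p$ for every rule. As $U$ is fixed, there is a constant number of sorts. The vertices of each sort form a product set. Adjacency depends only on the sorts and on $\langle v'-v\rangle$ and $\langle p'-p\rangle$. So $J$ and $J'$ are $\mathcal T$-graphs of width $\max(m,n)$ for a fixed table $\mathcal T$. The number of tokens depends only on $\mathcal A$.
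\end{proof}

\begin{theorem}\label{thm:hard}
Let $\CCC$ be a hereditary class that is not thread-free. There is a positive interpretation $\I$ such that ISR and DSR on $\I(\CCC)$, parameterized by the number of tokens, are $\XL$-complete under non-uniform fpt-reductions. Moreover, for independent sets of size two the finite distances on $\I(\CCC)$ are unbounded.
\end{theorem}
\begin{proof}
Extend the table of Lemma~\ref{lem:machine} by one new sort, whose vertices are adjacent exactly when $\langle p'-p\rangle=\infty$. Let $\I$ be given by Lemma~\ref{lem:interpret}. Hardness follows from these two lemmas, with the graphs $G_N$ of Lemma~\ref{lem:ladder} as advice. For membership, the reconfiguration graph has $n^{O(k)}$ vertices, and its adjacency can be decided in space $O(k\log n)$. So Reingold's algorithm~\cite{Reingold} decides reachability in space $O(k\log n)$.

Using only the new sort we obtain the complement of the path $1,\dots,n$. There the independent sets $\{1,2\}$ and $\{n-1,n\}$ are at distance $n-2$.
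\end{proof}

Advice is used only to supply the graphs $G_N$. If these, with their colorings and semi-ladders, can be constructed in polynomial time, then the reductions are ordinary fpt-reductions.

\section{Conclusion}

For packing and covering problems with positively defined closeness, a hereditary class shows one of two behaviors. Either all shortest reconfiguration sequences have length bounded by a function of the parameter and first-order model checking finds them, or one fixed problem is $\XL$-complete. Which case occurs can be read off from monadic stability and from the co-matchings of the class.

Several questions remain. Our bound on the length comes from compactness and is not explicit, and we do not know which thread-free classes admit polynomial kernels. Our lower bound concerns an interpretation of the class, so an individual problem may stay tractable beyond the boundary, as ISR does on biclique-free classes. It would be interesting to know whether the alternative between bounded diameter and $\XL$-hardness persists when tokens are single vertices.

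\end{document}
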